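# Manin problems for Shimura varieties of Hodge type via Hilbert irreducibility

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $k$ be an algebraically closed field of characteristic $p>0$. We give a short proof of Vasiu's theorem describing the $F$-isocrystals with tensors attached to the $k$-valued points of a Shimura variety of Hodge type with good reduction. The proof needs no extra conditions for $p=2$. The special points we use come from Hilbert's irreducibility theorem: instead of twisting a torus to fit a prime, we choose the prime to fit the torus. We use no global Galois cohomology, no case analysis, and no integral comparison theorem.

**MSC (2020).** 11G15, 11G18, 12E25, 14F30, 14G35, and 20G25.

**KEY WORDS.** $F$-isocrystals, Newton strata, Shimura varieties, special points, Hodge cycles, and Hilbert irreducibility.

## 1. Introduction

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. We write $W$ for the Witt ring of $k$, $L$ for $W[1/p]$, and $\sigma$ for the Frobenius automorphism of both. An *$F$-isocrystal with tensors* is a triple $(N,\phi,(t_\alpha))$. Here $N$ is a finite dimensional $L$-vector space, $\phi$ is a $\sigma$-linear automorphism of $N$, and the $t_\alpha$ are $\phi$-invariant *tensors*, i.e., elements of $\bigoplus_{r,s}N^{\otimes r}\otimes N^{*\otimes s}$. Isomorphisms must respect $\phi$ and each $t_\alpha$.

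Manin [19] asked whether every symmetric Newton polygon with slopes in $[0,1]$ comes from an abelian variety over $k$. The first positive answer used reductions of abelian varieties with complex multiplication (see [25]). Vasiu extended the question to Shimura varieties of Hodge type and answered it in [27, Main Thm. 5.2.3]. Our goal is a simpler proof of that theorem.

**1.1. The language.** The setting is that of [27, Subsect. 5.1]. Let $(G,X)$ be a Shimura pair embedded in the Siegel pair of a symplectic space over $\mathbb Q$ with a self-dual $\mathbb Z$-lattice. Let $V$ be the dual of this space and let $\Lambda\subset V$ be the $\mathbb Z_{(p)}$-span of the dual lattice. We view $G$ inside $\mathrm{GL}_V$, as the stabilizer of a family of tensors $(v_\alpha)$. Let $\mathfrak g:=\mathrm{Lie}(G)\subseteq\mathrm{End}(V)$. We assume that the Zariski closure of $G$ in $\mathrm{GL}_\Lambda$ is reductive, and we let $\mathcal G$ be its pullback to $\mathbb Z_p$.

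Let $E\subset\mathbb C$ be the reflex field and let $O_{(v)}$ be its local ring at a prime $v\mid p$. This prime is unramified. We fix a local homomorphism $O_{(v)}\to W$, and points of $O_{(v)}$-schemes are always taken over $O_{(v)}$.

For a projector $e$ we define a cocharacter $\mu_e$ by
$$\mu_e(a):=ae+(1-e).$$
Each $x\in X$ gives a Hodge decomposition $V_{\mathbb C}=V^{1,0}\oplus V^{0,1}$. Let $e_x$ be the projector onto $V^{1,0}$ along $V^{0,1}$. Then $\mu_{e_x}$ factors through $G_{\mathbb C}$ and $e_x\in\mathfrak g_{\mathbb C}$. By the definition of $E$, the $G(\mathbb C)$-orbit of $e_x$ is $Y(\mathbb C)$ for a smooth, geometrically connected subvariety
$$Y\subset\mathfrak g_E.$$

Let $T_0$ be a maximal torus of a Borel subgroup scheme $B_0$ of $\mathcal G$. As $T_0$ splits over $W$, there is a cocharacter $\mu_0=\mu_{e_0}$ of $T_{0,W}$ with $e_0\in Y(L)$. We fix one. (Our cocharacters are the inverses of those of [27].) For $g\in\mathcal G(W)$ let
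$$\mathcal C_g:=(V_L,\ g\circ\sigma\circ\mu_0(p),\ (v_\alpha)).$$

Let $\mathcal M$ be the Siegel moduli scheme over $\mathbb Z_{(p)}$ with level structures of all levels prime to $p$. Let $\mathcal N$ be the normalization of the Zariski closure of $\mathrm{Sh}(G,X)/\mathcal G(\mathbb Z_p)$ in $\mathcal M_{O_{(v)}}$. It carries an abelian scheme $\mathcal A$ whose generic fibre has a family of Hodge cycles $(w_\alpha)$. At each complex point, the rational Hodge structure $H^1$ of $\mathcal A$ with its cycles is isomorphic to $(V,x,(v_\alpha))$ for some $x\in X$. At the point $[x,1]$ this isomorphism can be taken to identify the cohomology with $\mathbb Z_{(p)}$-coefficients with $\Lambda$.

For $z\in\mathcal N(W)$ let $A:=z^*\mathcal A$ and $M:=H^1_{\mathrm{dR}}(A/W)$. Let $\phi$ be the crystalline Frobenius of $M$, let $F^1\subset M$ be the Hodge filtration, and let $t_\alpha$ be the de Rham component of $z^*w_\alpha$. Let $\tilde G$ be the Zariski closure in $\mathrm{GL}_M$ of the stabilizer of the $t_\alpha$ in $\mathrm{GL}_{M[1/p]}$.

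**1.1.1. Definition.** These data form a *standard Hodge situation* if:

**(a)** $\mathcal N$ is regular and formally smooth over $O_{(v)}$;

**(b)** for each $z\in\mathcal N(W)$, the group scheme $\tilde G$ is reductive and there is a projector $e$ of $M$ onto $F^1$ such that $\mu_e$ factors through $\tilde G$.

In this case each $y\in\mathcal N(k)$ lifts to some $z\in\mathcal N(W)$, and one sets $\mathcal C_y:=(M[1/p],\phi,(t_\alpha))$. This is known to be independent of $z$. Our argument applies to any lift.

**1.2. The basic results.**

**1.2.1. Main Theorem.** *For every prime $p$ and every standard Hodge situation we have:*

**(a)** *For each $y\in\mathcal N(k)$ there is $g\in\mathcal G(W)$ with $\mathcal C_y\cong\mathcal C_g$.*

**(b)** *For each $g\in\mathcal G(W)$ there is $y\in\mathcal N(k)$ with $\mathcal C_y\cong\mathcal C_g$.*

These are the properties 5.2 (a) and (b) of [27]. Main Theorem 5.2.3 of [27] asserts them for $p\ge3$, and under extra hypotheses for all $p$. Thus all three of its parts follow from Theorem 1.2.1. The main simplification lies in the following statement and its proof.

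**1.2.2. Theorem.** *Let $S$ be a maximal torus of $G_{\mathbb Q_p}$ and let $e\in Y(L)\cap\mathrm{Lie}(S)_L$. After replacing $(S,e)$ by a $\mathcal G(\mathbb Z_p)$-conjugate, there exist:*

**(i)** *a maximal torus $T$ of $G$ with $T_{\mathbb Q_p}=S$;*

**(ii)** *a point $x\in X$ that factors through $T_{\mathbb R}$;*

**(iii)** *a number field $E_1$ with $E\subseteq E_1\subset\mathbb C$ and $e_x\in\mathrm{Lie}(T)\otimes E_1$, and an $E$-embedding $\iota:E_1\hookrightarrow L$ with $\iota(e_x)=e$.*

Section 2 recalls the general results we quote. Section 3 shows that each $\mathcal C_g$ comes from a cocharacter of a maximal torus of $\mathcal G$. Section 4 proves Theorem 1.2.2. Section 5 proves the Main Theorem. None of the results of [27] is used.

**1.3. Earlier work.** We claim novelty only for the proof. The plan of passing through special points is that of [27]. It is also the plan of the later proofs of the non-emptiness of Newton strata by Lee [17] and by Kisin, Madapusi Pera, and Shin [11]. The paper [11] covers all groups that are quasi-split at $p$, which we do not. Madapusi and Youcis [18] obtain stronger surjectivity statements by a different route, based on the stacks of apertures of Gardner and Madapusi.

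In [27], [17], and [11], the identification between complex and $p$-adic cocharacters is fixed first. Approximation gives a torus over $\mathbb Q$ with the right cocharacter at $p$. At infinity this cocharacter need not come from a point of $X$. The defect is repaired by twisting with global Galois cohomology classes that have prescribed components at $p$ and $\infty$ (see the twisting process in the proof of [27, Main Thm. 5.2.3], and compare [16, Lemma 5.12]).

We remove this step. The Main Theorem fixes an embedding into $L$ only on $E$. We choose $T$ so that all points of $Y$ in $\mathrm{Lie}(T)$ are Galois conjugate over $E$, and we then choose $\iota$.

The incidence variety of Section 4 and the use of Hilbert's theorem on it are due to Deligne [5, Thm. 5.1], who needed special points with linearly disjoint reflex fields. A variant gives the Weyl special points of Chai and Oort [2]. Tori with large Galois action also enter a construction of special points with conditions at $p$ by Klevdal and Patrikis [12]. What we add is that Deligne's argument, with a $p$-adic open condition, makes twisting unnecessary. We have not seen it applied to the Manin problem.

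The other two steps are short proofs of known facts. Theorem 3.3 is a form of [27, Thm. 1.3.3 (b)]. Its reduction to a Levi subgroup follows the idea of [16, Lemma 5.11], as do [17] and [11], and Springer's twisted Coxeter elements [24, Sect. 7] replace the six cases of [27]. Proposition 5.1 is a case of the computation of the crystalline–étale torsor by Rapoport and Zink [22, Props. 1.20 and 1.21] and Wintenberger [29], proved by a variant of the method of [22]. It replaces the appeal in [27] to the integral theorems of [10] and [28].

## 2. Preliminaries

Subsection 2.1 lists conventions and elementary facts. Subsections 2.2 to 2.4 state the theorems we quote.

**2.1. Notations and conventions.** Reductive group schemes have connected fibres, and tori are reductive. We also write $\sigma$ for the Frobenius action on the pullback to $W$ or $L$ of any object over $\mathbb Z_p$.

If $\tau$ is a $\sigma$-linear automorphism of a free $W$-module $M$ of finite rank, then $M=M^\tau\otimes_{\mathbb Z_p}W$. In the same way, flat closed subgroup schemes over $W$ that are stable under $\sigma$ descend to $\mathbb Z_p$.

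Let $\mathcal H$ be a reductive group scheme over $\mathbb Z_p$, and let $\mathcal H^{\mathrm{sc}}$ be the simply connected cover of its derived group. By Lang's theorem, $\mathcal H$ has a *Borel pair* (a Borel subgroup scheme with a maximal torus of it), and every element of $\mathcal H(W)$ has the form $a^{-1}\sigma(a)$ with $a\in\mathcal H(W)$. As $W$ is strictly henselian, each cocharacter of $\mathcal H_W$ is $\mathcal H^{\mathrm{sc}}(W)$-conjugate to a cocharacter of any given maximal torus (cf. [4, Sect. 3]).

For $b\in G(L)$ let $\mathcal D(b):=(V_L,\sigma\circ b,(v_\alpha))$. For $h\in G(L)$, the map $\sigma(h)$ is an isomorphism from $\mathcal D(b)$ to $\mathcal D(hb\sigma(h)^{-1})$. Thus $\mathcal D(b)$ depends up to isomorphism only on the $\sigma$-conjugacy class of $b$. We have
$$\mathcal C_g=\mathcal D(\sigma^{-1}(g)\mu_0(p)).\tag{1}$$

For $z\in\mathcal N(W)$, Dieudonné theory gives $\phi(p^{-1}F^1+M)=M$. Therefore, for each projector $e$ of $M$ onto $F^1$,
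$$\tau:=\phi\circ\mu_e(p)^{-1}\ \text{ is a $\sigma$-linear automorphism of }M.\tag{2}$$

**2.2. Groups over $\mathbb Q_p$.** Let $J$ be a reductive group scheme over $\mathbb Z_p$. Each $b\in J(L)$ has a Newton cocharacter $\nu_b$, which is a rational cocharacter of $J_L$. It is functorial in $J$, and it is fixed by $\sigma$ if $J$ is a torus. One calls $b$ *basic* if $\nu_b$ is central.

Let $\pi_1(J)$ be the cocharacter lattice modulo the coroot lattice. The Kottwitz map $\kappa_J:J(L)\to\pi_1(J)/(\sigma-1)\pi_1(J)$ depends only on $J_{\mathbb Q_p}$ and is constant on $\sigma$-conjugacy classes. For a cocharacter $\lambda$ of $J_W$, its value on $J(W)\lambda(p)J(W)$ is the class $[\lambda]$ of $\lambda$ (see [14] and [21, Sects. 1 and 4]). We use three results.

**(a)** Two basic elements of $J(L)$ with the same image under $\kappa_J$ are $\sigma$-conjugate ([14, Prop. 5.6]).

**(b)** Given a Borel pair of $J$, each $\sigma$-conjugacy class of $J(L)$ contains a basic element of some standard Levi subgroup defined over $\mathbb Q_p$ ([14, Prop. 6.2]).

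**(c)** The set $H^1(\mathbb Q_p,J^{\mathrm{sc}})$ has one element ([13]).

**2.3. Fontaine theory.** For a filtered $F$-isocrystal $N$ over $L$ let $V_{\mathrm{cris}}(N):=\mathrm{Fil}^0(N\otimes_LB_{\mathrm{cris}})^{\phi=1}$.

**(a)** If $N$ has a $W$-lattice $N_0$ with $\sum_ip^{-i}\phi(N_0\cap\mathrm{Fil}^i)=N_0$, then $N$ is weakly admissible ([15, Thm. 3.2]) and hence admissible ([3, Thm. A]). On admissible objects, $V_{\mathrm{cris}}$ is an exact, faithful tensor functor to finite dimensional $\mathbb Q_p$-vector spaces ([9]).

**(b)** For $z\in\mathcal N(W)$ we have $V_{\mathrm{cris}}(M[1/p],\phi,F^1)=H^1_{\text{ét}}(A_{\bar L},\mathbb Q_p)$, compatibly with endomorphisms of $A$ ([9]). Each $t_\alpha$ is fixed by $\phi$, lies in $\mathrm{Fil}^0$, and corresponds to the $p$-adic étale component of $z^*w_\alpha$. The last statement is the theorem of Blasius and Wintenberger. See [1, Thm. 0.3] for abelian varieties defined over number fields, and [26, Subsubsect. 5.2.16] or [20, Subsect. 5.6] in general.

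**2.4. Hilbert's theorem.** *Let $Z$ be an integral scheme of finite type over $\mathbb Q$, and let $\pi:Z\to\mathbb A^n_{\mathbb Q}$ be a morphism whose generic fibre is finite and non-empty. Then the points $t\in\mathbb Q^n$ for which $\pi^{-1}(t)$ is the spectrum of a field are dense in $\mathbb R^n\times\mathbb Q_p^n$.*

Indeed, over a dense open subscheme of $\mathbb A^n_{\mathbb Q}$ the scheme $Z$ is defined by one irreducible polynomial. The exceptional $t$ therefore form a thin set ([23, Sect. 3.3]). The complement of a thin set has the stated density, by weak approximation and [23, Thm. 3.5.3] (see also [8]). The scheme $Z$ need not be geometrically integral.

## 3. Standard forms

In this Section $\mathcal G$ can be any reductive model of $G_{\mathbb Q_p}$, with a Borel pair $(B_0,T_0)$. Let $K:=\mathcal G(W)$ and let $\Omega$ be the Weyl group of $T_{0,W}$. Let $\mu$ be a *minuscule* cocharacter of $T_{0,W}$, i.e., $\langle\gamma,\mu\rangle\in\{-1,0,1\}$ for all roots $\gamma$. The cocharacter $\mu_0$ is minuscule, as its weights on $V_L$ are $0$ and $1$.

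**3.1. Lemma.** *We have $K\mu(p)K=\bigcup_{\lambda\in\Omega\mu}B_0(W)\lambda(p)K$.*

*Proof:* Both sides depend only on $\Omega\mu$, so we can assume that $\langle\gamma,\mu\rangle\le0$ for all $\gamma>0$. Let $I\subseteq K$ be the inverse image of $B_0(k)$. It is generated by $T_0(W)$, the root subgroups $u_\gamma(W)$ for $\gamma>0$, and the groups $u_\gamma(pW)$ for $\gamma<0$. We have
$$\mu(p)^{-1}u_\gamma(a)\mu(p)=u_\gamma(p^{-\langle\gamma,\mu\rangle}a).$$
As $\mu$ is minuscule, this gives $I\mu(p)K=\mu(p)K$. The Bruhat decomposition of $\mathcal G(k)$ gives $K=\bigcup_nB_0(W)nI$, where $n$ runs through representatives of $\Omega$ in $K$. The Lemma follows. $\square$

**3.2. Lemma.** *Let $J$ be a standard Levi subgroup scheme of $\mathcal G$. There is an element $c$ of its Weyl group such that each $\chi\in X_*(T_0)\otimes\mathbb Q$ fixed by $c\sigma$ is central in $J$.*

*Proof:* Let $\gamma_1,\dots,\gamma_r$ represent the $\sigma$-orbits of simple roots of $J$. Let $s_i$ be the corresponding reflections and let $c:=s_1\cdots s_r$. If $c\sigma\chi=\chi$, then
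$$\chi-\sigma\chi=\chi-s_r\cdots s_1\chi=\sum_ia_i\gamma_i^\vee,\qquad a_i:=\langle\gamma_i,s_{i-1}\cdots s_1\chi\rangle.$$
Averaging over the powers of $\sigma$ kills the left side. The averages of the $\gamma_i^\vee$ are linearly independent, so all $a_i$ are $0$. Thus $\sigma\chi=\chi$, and $\langle\gamma_i,\chi\rangle=0$ by induction on $i$. Hence all simple roots of $J$ vanish on $\chi$. $\square$

**3.3. Theorem.** *For a $\sigma$-conjugacy class $\beta\subseteq G(L)$ the following are equivalent:*

**(i)** *$\beta$ meets $K\mu(p)$;*

**(ii)** *there are a standard Levi subgroup $J$ of $G_{\mathbb Q_p}$, a cocharacter $\lambda\in\Omega\mu$, and a basic element $m$ of $J(L)$ such that $m\in\beta$ and $\kappa_J(m)=[\lambda]$;*

**(iii)** *there are a maximal torus $S$ of $\mathcal G$ over $\mathbb Z_p$ and a cocharacter $\lambda'$ of $S_W$ that is $K$-conjugate to $\mu$, such that $\lambda'(p)\in\beta$.*

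*Proof:* We use the same letter for a standard Levi or parabolic subgroup and for its Zariski closure in $\mathcal G$.

We show that (i) implies (ii). Let $m\in\beta$ be basic in a standard Levi subgroup $J$, cf. 2.2 (b). Let $P$ be the standard parabolic subgroup with Levi factor $J$. Choose $h\in G(L)$ with $hm\sigma(h)^{-1}\in K\mu(p)K$. By the Iwasawa decomposition $G(L)=KP(L)$, we can take $h\in P(L)$. By Lemma 3.1,
$$hm\sigma(h)^{-1}=u\lambda(p)u'\quad\text{with }u\in B_0(W),\ \lambda\in\Omega\mu,\ u'\in K.$$
Then $u'\in K\cap P(L)=P(W)$. Applying the projection $P\to J$, we see that $m$ is $\sigma$-conjugate in $J(L)$ to an element of $J(W)\lambda(p)J(W)$. Thus $\kappa_J(m)=[\lambda]$.

We show that (ii) implies (iii). Let $n\in J(W)$ represent the element $c$ of Lemma 3.2. Write $n=a^{-1}\sigma(a)$ with $a\in J(W)$. The torus $aT_{0,W}a^{-1}$ is stable under $\sigma$, so it is $S_W$ for a maximal torus $S$ of $J$. Conjugation by $a$ carries the action of $c\sigma$ on $X_*(T_0)$ to the action of $\sigma$ on $X_*(S)$.

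Let $\lambda':=a\lambda a^{-1}$. The Newton cocharacter of $\lambda'(p)\in S(L)$ is fixed by $\sigma$, so it is central in $J$ by Lemma 3.2. Thus $\lambda'(p)$ is basic in $J$, and $\kappa_J(\lambda'(p))=[\lambda]=\kappa_J(m)$. By 2.2 (a) we get $\lambda'(p)\in\beta$.

Finally, (iii) implies (i), since for $a\in K$ the element $a\mu(p)a^{-1}$ is $\sigma$-conjugate to $\sigma^{-1}(a)^{-1}a\mu(p)$. $\square$

**3.4. Corollary.** *Let $\mathcal G'$ be another reductive model of $G_{\mathbb Q_p}$. Let $\mu'$ be a cocharacter of $\mathcal G'_W$ that is conjugate to $\mu$ over $\bar L$. Then $\mu'(p)$ is $\sigma$-conjugate to an element of $K\mu(p)$.*

*Proof:* All Borel pairs of $G_{\mathbb Q_p}$ are $G(\mathbb Q_p)$-conjugate, and conjugation by $G(\mathbb Q_p)$ preserves each $\sigma$-conjugacy class. So we can assume that $\mathcal G'$ has a Borel pair with the same generic fibre as $(B_0,T_0)$. Then $\mu'$ is $\mathcal G'(W)$-conjugate to an element of $\Omega\mu$, and hence to $\mu$. As at the end of the last proof, the class of $\mu'(p)$ satisfies 3.3 (i) for $\mathcal G'$. It therefore satisfies 3.3 (ii). That condition involves only generic fibres, so the class satisfies 3.3 (i) for $\mathcal G$. $\square$

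## 4. Special pairs

In this Section we prove Theorem 1.2.2 and illustrate it in the Siegel case. We call $t\in\mathfrak g$ *regular* if its centralizer in $\mathfrak g$ is the Lie algebra of a maximal torus. The regular elements form a dense open subscheme of the affine space $\mathfrak g$.

**4.1. Proof of 1.2.2.** Let
$$Z:=\{(f,t)\in Y\times_E\mathfrak g_E\mid[f,t]=0\}.$$
The rank of $\mathrm{ad}(f)$ is constant on $Y$. Thus $Z$ is a vector bundle over $Y$, and so it is integral. We view $Z$ as a $\mathbb Q$-scheme and let $\pi:Z\to\mathfrak g$ be the second projection. A semisimple orbit meets each Cartan subalgebra in a finite, non-empty set. Hence the fibres of $\pi$ over regular points are finite and non-empty, and 2.4 applies to $\pi$.

Let $S_\infty$ be a maximal torus of $G_{\mathbb R}$ through which some point of $X$ factors. Let $U_\infty\subseteq\mathfrak g_{\mathbb R}$ be the set of $G(\mathbb R)$-conjugates of regular elements of $\mathrm{Lie}(S_\infty)$. Let $U_p\subseteq\mathfrak g_{\mathbb Q_p}$ be the set of $\mathcal G(\mathbb Z_p)$-conjugates of regular elements of $\mathrm{Lie}(S)$. Both sets are non-empty. They are also open: if $s$ is regular with centralizer $\mathfrak s$, then $\mathfrak g=\mathfrak s+[\mathfrak g,s]$, so the conjugation map $G\times\mathfrak s\to\mathfrak g$ is a submersion at $(1,s)$.

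By 2.4 there is a rational point $t\in\mathfrak g$ that lies in both $U_\infty$ and $U_p$ and satisfies $\pi^{-1}(t)=\mathrm{Spec}(E_1)$ for a finite field extension $E_1$ of $E$. Let $T$ be the maximal torus of $G$ whose Lie algebra is the centralizer of $t$. As $t\in U_p$, we can replace $(S,e)$ by a $\mathcal G(\mathbb Z_p)$-conjugate so that $T_{\mathbb Q_p}=S$. As $t\in U_\infty$, some $x\in X$ factors through $T_{\mathbb R}$. This gives (i) and (ii).

We have
$$\mathrm{Spec}(E_1)=Y\cap\mathrm{Lie}(T)_E.$$
Let $f\in\mathrm{Lie}(T)\otimes E_1$ be the tautological point of this $E$-scheme. Now $e_x$ is a $\mathbb C$-valued point of it and $e$ is an $L$-valued point of it. In other words, there are $E$-embeddings $E_1\hookrightarrow\mathbb C$ and $\iota:E_1\hookrightarrow L$ that take $f$ to $e_x$ and to $e$ respectively. We identify $E_1$ with its image under the first one. This gives (iii). $\square$

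**4.2. Example.** If $G=\mathrm{GSp}_{2r}$, then $T$ comes from a CM algebra of degree $2r$. The complex points of $Y\cap\mathrm{Lie}(T)$ are its $2^r$ CM types, and our choice of $t$ makes them all Galois conjugate. Thus every $p$-adic CM type arises from the single complex CM type $e_x$ for a suitable $\iota$.

## 5. Proof of the Main Theorem

Proposition 5.1 compares the crystalline and étale $\mathbb Q_p$-structures. We apply it to a reductive group in Subsection 5.3 and to a torus in Subsection 5.4.

Let $\mathcal H$ be a reductive group scheme over $\mathbb Z_p$ and let $\mu$ be a cocharacter of $\mathcal H_W$. For a representation $D$ of $\mathcal H_{\mathbb Q_p}$, let $D(\mu)$ be the filtered $F$-isocrystal $(D_L,\sigma\circ\mu(p),\mathrm{Fil})$. Here $\mathrm{Fil}^i$ is the sum of the weight spaces of $\mu$ of weights at least $i$.

**5.1. Proposition.** *The object $D(\mu)$ is admissible, and there is a $\mathbb Q_p$-linear isomorphism $D\to V_{\mathrm{cris}}(D(\mu))$ that takes each $\mathcal H$-invariant tensor $t$ to $V_{\mathrm{cris}}(t)$.*

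*Proof:* We first reduce to the case where $H^1(\mathbb Q_p,\mathcal H)$ is trivial. Let $S$ be a maximal torus of $\mathcal H$, split over $W(\mathbb F_{p^n})$. Write $\mu=h\chi h^{-1}$ with $h\in\mathcal H^{\mathrm{sc}}(W)$ and $\chi\in X_*(S)$. Let $R:=\mathrm{Res}_{W(\mathbb F_{p^n})/\mathbb Z_p}\mathbb G_m$. As $X_*(R)$ is free of rank one over $\mathbb Z[\sigma]/(\sigma^n-1)$, there is a homomorphism $R\to S$ that takes a generator $\chi^\flat$ of $X_*(R)$ to $\chi$.

Let $R$ act on $\mathcal H^{\mathrm{sc}}$ by conjugation through $S$, and let
$$\mathcal H^\flat:=\mathcal H^{\mathrm{sc}}\rtimes R.$$
This is a reductive group scheme that maps to $\mathcal H$, and its cocharacter $h\chi^\flat h^{-1}$ lifts $\mu$. The set $H^1(\mathbb Q_p,\mathcal H^\flat)$ is trivial by 2.2 (c) and Hilbert's Theorem 90. Passing to $\mathcal H^\flat$ does not change $D(\mu)$ and can only enlarge the set of invariant tensors. So we can assume that $\mathcal H=\mathcal H^\flat$.

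Each representation $U$ of $\mathcal H_{\mathbb Q_p}$ has an $\mathcal H$-stable lattice $U_0$. As $U_{0,W}$ is graded by $\mu$, we have
$$\sum_ip^{-i}\sigma\mu(p)(U_{0,W}\cap\mathrm{Fil}^i)=\sigma(U_{0,W})=U_{0,W}.$$
By 2.3 (a), $U(\mu)$ is admissible and $U\mapsto V_{\mathrm{cris}}(U(\mu))$ is a fibre functor over $\mathbb Q_p$. The tensor isomorphisms from the forgetful functor to it form a torsor under $\mathcal H_{\mathbb Q_p}$ ([7, Thm. 3.2]). This torsor is trivial, and we evaluate one of its $\mathbb Q_p$-points at $D$. $\square$

**5.2. Lemma.** *Let $z\in\mathcal N(W)$ and let $e$ be as in 1.1.1 (b).*

**(a)** *There is an isomorphism $H^1_{\text{ét}}(A_{\bar L},\mathbb Q_p)\to V_{\mathbb Q_p}$ that takes the étale component of each $z^*w_\alpha$ to $v_\alpha$.*

**(b)** *If an isomorphism $\rho:M[1/p]\to V_L$ takes each $t_\alpha$ to $v_\alpha$, then $\rho e\rho^{-1}\in Y(L)$.*

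*Proof:* The generic point of $z$ is defined over a countable, algebraically closed subfield $L_0$ of $\bar L$ that contains $E$. For (b) we enlarge $L_0$ so that $e$ and $\rho$ are defined over it as well. We embed $L_0$ into $\mathbb C$ over $E$. We can then identify $H^1(A_{\mathbb C},\mathbb Q)$ and its cycles with $(V,x,(v_\alpha))$ for some $x\in X$. Tensoring with $\mathbb Q_p$ gives (a).

Under this identification, $\rho$ becomes an element of $G(\mathbb C)$, and $e$ becomes a projector in $\mathfrak g_{\mathbb C}$ with the same image as $e_x$. The difference $n:=e-e_x\in\mathfrak g_{\mathbb C}$ satisfies $e_xn=n$ and $ne_x=0$, hence $n^2=0$. Thus $1+n=\exp(n)\in G(\mathbb C)$ and $e=(1+n)^{-1}e_x(1+n)$. This gives (b). $\square$

**5.3. Proof of 1.2.1 (a).** Let $z\in\mathcal N(W)$ lift $y$, let $e$ be as in 1.1.1 (b), and let $\tau$ be as in (2). Both $\phi$ and $\mu_e$ fix the $t_\alpha$, so these are tensors of $D:=M^\tau[1/p]$. Let $\mathcal G'$ be the Zariski closure in $\mathrm{GL}_{M^\tau}$ of their stabilizer. Its pullback to $W$ is $\tilde G$, so $\mathcal G'$ is reductive. By construction,
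$$(M[1/p],\phi,F^1)=D(\mu_e).$$

Proposition 5.1, 2.3 (b), and Lemma 5.2 (a) give an isomorphism $\rho:D\to V_{\mathbb Q_p}$ that takes each $t_\alpha$ to $v_\alpha$. We identify the two spaces through $\rho$. Then $\mathcal G'$ is a reductive model of $G_{\mathbb Q_p}$ and $\mathcal C_y=\mathcal D(\mu_e(p))$. By Lemma 5.2 (b), $\mu_e$ is conjugate to $\mu_0$ over $\bar L$. By Corollary 3.4, $\mu_e(p)$ is $\sigma$-conjugate to an element of $\mathcal G(W)\mu_0(p)$. We conclude by (1). $\square$

**5.4. Proof of 1.2.1 (b).** We divide the proof into three parts.

**A special pair.** By (1) and Theorem 3.3, we have $\mathcal C_g\cong\mathcal D(\lambda(p))$, where $\lambda$ is a $\mathcal G(W)$-conjugate of $\mu_0$ that factors through $S_W$ for a maximal torus $S$ of $\mathcal G$. Thus $\lambda=\mu_e$ for a projector $e$ of $\Lambda\otimes W$ that lies in $Y(L)\cap\mathrm{Lie}(S)_L$. These properties are preserved under conjugation by $\mathcal G(\mathbb Z_p)$. So we can take $T$, $x$, $E_1$, and $\iota$ as in Theorem 1.2.2, with $T_{\mathbb Q_p}=S_{\mathbb Q_p}$ and $\iota(e_x)=e$.

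**A point of $\mathcal N$.** We use the reciprocity law that defines the canonical model ([6, Subsect. 2.2]). It says that $[x,1]$ is defined over the maximal abelian extension of $E_1$, and that the automorphism attached to a finite idèle $s$ takes it to $[x,r(s)]$. Here $r:\mathrm{Res}_{E_1/\mathbb Q}\mathbb G_m\to T$ is a homomorphism of tori.

The inertia groups above $p$ come from the compact group $(O_{E_1}\otimes\mathbb Z_p)^\times$. The map $r$ takes this group into the maximal compact subgroup $S(\mathbb Z_p)\subseteq\mathcal G(\mathbb Z_p)$ of $T(\mathbb Q_p)$. Hence the image of $[x,1]$ in $\mathcal N$ is defined over an abelian extension $E_2\subset\mathbb C$ of $E_1$ that is unramified above $p$. Let $A_2$ be the corresponding abelian variety over $E_2$.

As $W$ is strictly henselian, $\iota$ extends to an embedding $E_2\hookrightarrow L$. This gives a point of $\mathcal N(L)$. All torsion points of $A_2$ of order prime to $p$ are $E_2$-rational, so $A_{2,L}$ has good reduction by the Néron–Ogg–Shafarevich criterion. Our point therefore extends to a $W$-valued point of $\mathcal M_{O_{(v)}}$. As $\mathcal N$ is integral over $\mathcal M_{O_{(v)}}$ and $W$ is integrally closed, it extends to a point $z\in\mathcal N(W)$. Let $y\in\mathcal N(k)$ be the reduction of $z$.

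**The isocrystal of this point.** Let $\mathcal B\subseteq\mathrm{End}(V)$ be the commutative $\mathbb Q$-algebra spanned by $T(\mathbb Q)$, and let $\mathcal O:=\mathcal B\cap\mathrm{End}(\Lambda)$. As $T(\mathbb Q)$ is Zariski dense in $T$, the torus $T$ lies in the algebraic group of units of $\mathcal B$. Moreover,
$$e\in\mathcal B_L\cap\mathrm{End}(\Lambda\otimes W)=\mathcal O\otimes W.$$

The elements of $\mathcal O$ respect the Hodge structure $x$, so they are $\mathbb Z_{(p)}$-endomorphisms of $A_{2,\mathbb C}$. They are defined over $E_2$, because the torsion points of order prime to $p$ are. They therefore act on the abelian scheme $A=z^*\mathcal A$, and on $M$, where they commute with $\phi$. In particular, $T_L$ acts on $M[1/p]$ and $e$ acts on $M$ as a projector.

On $H^1_{\mathrm{dR}}(A_2/E_2)$, the torus $T$ fixes the de Rham components of the $w_\alpha$, and the image of $e_x\in\mathcal B\otimes E_2$ is the Hodge filtration. Indeed, both statements can be checked over $\mathbb C$, where they hold by definition. Extending scalars through $\iota$, we find that $T_L$ fixes the $t_\alpha$ and that $eM[1/p]=F^1[1/p]$. Since $eM$ and $F^1$ are direct summands of $M$, we get $eM=F^1$.

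By (2), $\tau:=\phi\circ\lambda(p)^{-1}$ is a $\sigma$-linear automorphism of $M$. It fixes the $t_\alpha$ and commutes with $\mathcal B$. Thus $D:=M^\tau[1/p]$ is a representation of $T_{\mathbb Q_p}=S_{\mathbb Q_p}$. The $t_\alpha$ and the elements of $\mathcal B$ are invariant tensors of $D$, and
$$(M[1/p],\phi,F^1)=D(\lambda).$$

We extend $\iota$ to an embedding $\bar{\mathbb Q}\hookrightarrow\bar L$. This identifies $H^1_{\text{ét}}(A_{\bar L},\mathbb Q_p)$ with $H^1(A_{2,\mathbb C},\mathbb Q_p)=V_{\mathbb Q_p}$, compatibly with the cycles and with $\mathcal B$. Proposition 5.1 for $\mathcal H=S$ and 2.3 (b) now give a $\mathcal B$-linear isomorphism $\rho:D\to V_{\mathbb Q_p}$ that takes each $t_\alpha$ to $v_\alpha$.

The extension of $\rho$ to $L$ takes $\tau$ to $\sigma$ and commutes with $\lambda(p)\in\mathcal B_L$. So it takes $\phi=\tau\circ\lambda(p)$ to $\sigma\circ\lambda(p)$. Therefore $\mathcal C_y\cong\mathcal D(\lambda(p))\cong\mathcal C_g$. $\square$

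**5.5. Remarks.** **(a)** The existence of $\rho$ in Subsection 5.3 is the hypothesis called the GAL property in [27, Subsubsect. 5.2.1]. Thus this hypothesis holds in every standard Hodge situation.

**(b)** Subsection 5.4 does not use the axioms of Definition 1.1.1, and it needs Proposition 5.1 only for tori. In that case $\mathcal H^\flat=R$, and the standard faithful representation of $R$ gives the filtered Dieudonné module of a Lubin–Tate group. So for part (b) of the Main Theorem, Lubin–Tate theory can replace the theorem of Colmez and Fontaine.

## References

[1] D. Blasius, *A $p$-adic property of Hodge classes on abelian varieties*, Motives (Seattle, 1991), 293–308, Proc. Sympos. Pure Math. **55**, Part 2, Amer. Math. Soc., 1994.

[2] C.-L. Chai and F. Oort, *Abelian varieties isogenous to a Jacobian*, Ann. of Math. (2) **176** (2012), 589–635.

[3] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. **140** (2000), 1–43.

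[4] B. Conrad, *Reductive group schemes*, Autour des schémas en groupes I, 93–444, Panor. Synthèses **42/43**, Soc. Math. de France, 2014.

[5] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki, Exp. 389, Lecture Notes in Math. **244**, 123–165, Springer, 1971.

[6] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. **33**, Part 2, 247–289, Amer. Math. Soc., 1979.

[7] P. Deligne and J. S. Milne, *Tannakian categories*, Lecture Notes in Math. **900**, 101–228, Springer, 1982.

[8] T. Ekedahl, *An effective version of Hilbert's irreducibility theorem*, Séminaire de Théorie des Nombres, Paris 1988–1989, 241–249, Progr. Math. **91**, Birkhäuser, 1990.

[9] J.-M. Fontaine, *Sur certains types de représentations $p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de Barsotti–Tate*, Ann. of Math. (2) **115** (1982), 529–577.

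[10] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. **23** (2010), 967–1012.

[11] M. Kisin, K. Madapusi Pera, and S. W. Shin, *Honda–Tate theory for Shimura varieties*, Duke Math. J. **171** (2022), 1559–1614.

[12] C. Klevdal and S. Patrikis, *Compatibility of canonical $\ell$-adic local systems on Shimura varieties*, arXiv:2303.03863.

[13] M. Kneser, *Galois-Kohomologie halbeinfacher algebraischer Gruppen über $p$-adischen Körpern I, II*, Math. Z. **88** (1965), 40–47; **89** (1965), 250–272.

[14] R. E. Kottwitz, *Isocrystals with additional structure*, Compositio Math. **56** (1985), 201–220.

[15] G. Laffaille, *Groupes $p$-divisibles et modules filtrés: le cas peu ramifié*, Bull. Soc. Math. France **108** (1980), 187–206.

[16] R. Langlands and M. Rapoport, *Shimuravarietäten und Gerben*, J. reine angew. Math. **378** (1987), 113–220.

[17] D. U. Lee, *Nonemptiness of Newton strata of Shimura varieties of Hodge type*, Algebra Number Theory **12** (2018), 259–283.

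[18] K. Madapusi and A. Youcis, *On canonicity for integral models of Shimura varieties with hyperspecial level*, arXiv:2604.06442.

[19] Yu. I. Manin, *The theory of commutative formal groups over fields of finite characteristic*, Russian Math. Surveys **18** (1963), no. 6, 1–83.

[20] B. Moonen, *Models of Shimura varieties in mixed characteristics*, London Math. Soc. Lecture Note Ser. **254**, 267–350, Cambridge Univ. Press, 1998.

[21] M. Rapoport and M. Richartz, *On the classification and specialization of $F$-isocrystals with additional structure*, Compositio Math. **103** (1996), 153–181.

[22] M. Rapoport and T. Zink, *Period spaces for $p$-divisible groups*, Ann. of Math. Studies **141**, Princeton Univ. Press, 1996.

[23] J.-P. Serre, *Topics in Galois theory*, second edition, Research Notes in Math. **1**, A K Peters, 2008.

[24] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. **25** (1974), 159–198.

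[25] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini (d'après T. Honda)*, Séminaire Bourbaki, Exp. 352, Lecture Notes in Math. **179**, 95–110, Springer, 1971.

[26] A. Vasiu, *Integral canonical models of Shimura varieties of preabelian type*, Asian J. Math. **3** (1999), 401–518.

[27] A. Vasiu, *Manin problems for Shimura varieties of Hodge type*, J. Ramanujan Math. Soc. **26** (2011), 31–84.

[28] A. Vasiu, *A motivic conjecture of Milne*, J. reine angew. Math. **685** (2013), 181–247.

[29] J.-P. Wintenberger, *Propriétés du groupe tannakien des structures de Hodge $p$-adiques et torseur entre cohomologies cristalline et étale*, Ann. Inst. Fourier **47** (1997), 1289–1334.
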